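\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]
\newenvironment{proof}{\par\noindent\underline{\emph{Proof:}}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\bfe}{\mathbf e}
\newcommand{\Mat}{{\rm Mat}(N,\mathbb C)}
\newcommand{\mats}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\DeclareMathOperator*{\res}{Res}

\title{Fay identities for Baxter-Belavin $R$-matrices\\
and Painlev\'e VI Lax pairs from residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin, Olshanetsky and Zotov found a Fay identity in $\Mat^{\otimes 2}$ for the
elliptic $R$-matrix, and used its degeneration to obtain $2N^2\times 2N^2$ Lax
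pairs for Painlev\'e VI with four constants ($N$ odd). We give short,
independent proofs of both results. The Fay identity says that the five residues
of one elliptic function add up to zero. The Lax equation follows from one
application of Liouville's theorem. No addition formula for theta functions is
used. The same argument shows that their statement for even $N$ needs a
constraint on the constants, and gives the correct general form of it.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

The Baxter-Belavin $R$-matrix \cite{Baxter,Belavin} behaves in many ways like a
matrix version of the Kronecker function \cite{Pol,LOZ14}. Two results of this
kind were established in \cite{LOZ15}: a Fay identity in $\Mat^{\otimes 2}$, and
an $R$-matrix valued Lax pair for Painlev\'e VI. The purpose of this note is to
deduce both from the poles and the quasi-periodicity of the $R$-matrix. We first
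fix notation and state the results.

Let ${\rm Im}\,\tau>0$, $\Gamma=\mathbb Z+\tau\mathbb Z$ and
$\bfe(z)=\exp(2\pi i z)$. Let $\vartheta$ be the odd theta function and $\wp$
the Weierstrass function of $\Gamma$. Put
\begin{equation}
\phi(z,u)=\frac{\vartheta'(0)\vartheta(z+u)}{\vartheta(z)\vartheta(u)}\,,\qquad
E_1(z)=\frac{\vartheta'(z)}{\vartheta(z)}\,.
\end{equation}
We need the following classical facts about the Kronecker function $\phi$
\cite{We}.
\begin{itemize}
\item \emph{Symmetry and poles:} $\phi(z,u)=\phi(u,z)=-\phi(-z,-u)$. The poles in
$z$ are simple and lie in $\Gamma$, and $\res_{z=0}\phi(z,u)=1$.
\item \emph{Quasi-periodicity:}
\begin{equation}\label{qp}
\phi(z+m+n\tau,u)=\bfe(-nu)\,\phi(z,u)\,,\qquad m,n\in\mathbb Z\,.
\end{equation}
\item \emph{Derivative and heat equation:}
\begin{equation}\label{der}
\p_z\phi(z,u)=\phi(z,u)\bigl(E_1(z+u)-E_1(z)\bigr)\,,\qquad
2\pi i\,\p_\tau\phi=\p_z\p_u\phi\,.
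\end{equation}
\end{itemize}

\noindent{\bf The $R$-matrix.} Let $Q={\rm diag}(\bfe(k/N))_{k=1}^N$, and let
$\Lambda$ be the cyclic shift, $\Lambda_{kl}=1$ for $l\equiv k+1\bmod N$ and
$\Lambda_{kl}=0$ otherwise. These matrices are unitary, $Q^N=\Lambda^N=1$ and
$\Lambda Q=\bfe(1/N)Q\Lambda$. For $\al\in\mathbb Z_N^2$ put
$T_\al=Q^{\al_1}\Lambda^{\al_2}$ and $S_\al=T_\al\otimes T_\al^{-1}$. Rescaling
$T_\al$ does not change $S_\al$, so the following is the $R$-matrix of
\cite{LOZ15}:
\begin{equation}\label{R}
R^\hbar(z)=R_{12}^\hbar(z)=\sum_{\al\in\mathbb Z_N^2}
\bfe\Bigl(\frac{\al_2z}{N}\Bigr)\,
\phi\Bigl(z,\hbar+\frac{\al_1+\al_2\tau}{N}\Bigr)\,S_\al\,.
\end{equation}
By (\ref{qp}) each term depends only on $\al\bmod N$. We write $P$ for the
permutation of the two tensor factors, $R_{21}=PR_{12}P$, $g_1=g\otimes1$ and
$g_2=1\otimes g$. Scalars are identified with scalar matrices. The classical
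$r$-matrix is defined by
\begin{equation}\label{cl}
R^\hbar(z)=\hbar^{-1}+r(z)+O(\hbar)\,.
\end{equation}

\noindent{\bf The identities.} Throughout the paper
\begin{equation}
x=N\hbar\,,\qquad y=N\hbar'\,,\qquad \de=\frac{z-w-x+y}{N}\,.
\end{equation}
The following are equalities of meromorphic functions, valid for every $N\ge1$.
\begin{itemize}
\item \emph{Fay identity in $\Mat^{\otimes2}$:}
\begin{equation}\label{fay}
\begin{split}
R_{12}^\hbar(z)R_{21}^{\hbar'}(-w)={}&
N\phi(y,\de)R^{\hbar-\hbar'}(z+y)-N\phi(x,\de)R^{\hbar-\hbar'}(w+x)\\
&+N\phi(-w,\de)R^{\frac{z-w}{N}}(w+x)-N\phi(-z,\de)R^{\frac{z-w}{N}}(z+y)\,.
\end{split}
\end{equation}
\item \emph{Equal Planck constants} (here $\de=(z-w)/N$):
\begin{equation}\label{deg1}
\begin{split}
R_{12}^\hbar(z)R_{21}^{\hbar}(-w)={}&
N\phi(x,\de)\Bigl(r(z+x)-r(w+x)+NE_1(x)-NE_1(x+\de)\Bigr)\\
&+N\phi(-w,\de)R^{\de}(w+x)-N\phi(-z,\de)R^{\de}(z+x)\,.
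\end{split}
\end{equation}
\item \emph{Equal spectral parameters} (here $\de=\hbar'-\hbar$):
\begin{equation}\label{deg2}
\begin{split}
R_{12}^\hbar(z)R_{21}^{\hbar'}(-z)={}&
N\phi(y,\de)R^{-\de}(z+y)-N\phi(x,\de)R^{-\de}(z+x)\\
&+N\phi(-z,\de)\Bigl(r(z+x)-r(z+y)+NE_1(z)-NE_1(z-\de)\Bigr)\,.
\end{split}
\end{equation}
\end{itemize}

\noindent{\bf Painlev\'e VI.} Let
$(\Om_0,\Om_1,\Om_2,\Om_3)=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$, and let a dot
denote $d/d\tau$. The elliptic form of the equation \cite{Manin} is
\begin{equation}\label{p6}
\ddot u=-\sum_{a=0}^3\nu_a^2\,\wp'(u+\Om_a)\,.
\end{equation}
With $c_a=\bfe(N\hbar\,\p_\tau\Om_a)$ and $F_{ij}^\hbar(z)=\p_zR_{ij}^\hbar(z)$,
the Lax pair of \cite{LOZ15} is
\begin{equation}\label{LM}
\begin{split}
L&=\frac{\dot u}{2}\mats100{-1}+\sum_{a=0}^3\frac{\nu_a}{N\sqrt{-2}}
\mats{0}{c_aR_{12}^\hbar(u+N\Om_a)}{c_a^{-1}R_{21}^\hbar(-u-N\Om_a)}{0},\\
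M&=\sum_{a=0}^3\frac{\nu_a}{N\sqrt{-2}}
\mats{0}{c_aF_{12}^\hbar(u+N\Om_a)}{c_a^{-1}F_{21}^\hbar(-u-N\Om_a)}{0}.
\end{split}
\end{equation}
For odd $N$ and arbitrary $\nu_a$, equation (\ref{p6}) is equivalent to
\begin{equation}\label{lax}
\dot L-\frac1{2\pi i}\,\p_\hbar M=[L,M]\,.
\end{equation}
For even $N$ it is stated in \cite{LOZ15} that (\ref{lax}) gives
$\ddot u=-\nu^2\wp'(u)$ with $\nu^2=\sum\nu_a^2$. This is true only under three
quadratic conditions on the $\nu_a$. Proposition \ref{even} finds these
conditions and describes (\ref{lax}) for all $\nu_a$.

\medskip
\noindent{\bf The method and earlier work.} In \cite{LOZ15} the product in
(\ref{fay}) is expanded as a double sum over $\mathbb Z_N^2$. This sum is
transformed by the scalar Fay identity, then by $N^2$ finite Fourier identities
(see also \cite{Z17}), and then by the scalar Fay identity again. A separate
computation gives (\ref{deg1}). For the Lax equation, the terms with $a\ne b$ in
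$[L,M]$ are cancelled by means of (\ref{deg1}), and those with $a=b$ are
evaluated by the unitarity of $R$. I know of no later, different proof of these
results. The $R$-matrix valued Lax pairs of \cite{MMZ1,MMZ2} also have four
boundary constants, but they are other pairs, built from $K$-matrices.

Here no product of $R$-matrices is expanded in a basis. We replace these
computations by two observations.
\begin{itemize}
\item Move the arguments of the two factors in (\ref{fay}) along opposite
diagonals of the $(N\hbar,z)$-plane. Then the matrix multipliers cancel, and the
product has a \emph{scalar} multiplier. The residue theorem gives (\ref{fay}).
\item Keep the sum over $a$ in (\ref{LM}) together as one function $K(u)$. For
odd $N$, the product $K(u)K(-u)$ has the form $k(s)k(-s)$ near each pole, where
$k$ has a scalar residue. Hence it has no residue, and Liouville's theorem
determines it up to a constant.
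\end{itemize}
Neither the scalar Fay identity nor unitarity is needed, and the Lax equation
does not depend on (\ref{fay})--(\ref{deg2}).

Some ingredients are not new. Describing $R$ by its quasi-periodicity and residue
goes back to Belavin \cite{Belavin}, and proving addition formulae by residues is
classical. Proposition \ref{psym} is due to \cite{LOZ15}, where it is proved by
comparing residues in components. The computation in Proposition \ref{pred}
follows \cite{Z04,LOZ15}. For $N=1$ the product formula (\ref{Wodd}) is known;
see \cite{Z04,MMZ1}.

\section{Quasi-periodicity of the Baxter-Belavin $R$-matrix}

It is convenient to rescale $R$ so that its two arguments play the same role:
\begin{equation}
\Phi(x,z)=\frac1N\,R^{x/N}(z)\,.
\end{equation}
We read off its standard properties from (\ref{R}).
\begin{itemize}
\item \emph{Poles.} They are simple and lie at $x\in\Gamma$ and $z\in\Gamma$, and
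\begin{equation}\label{res}
\res_{x=0}\Phi=1\,,\qquad \res_{z=0}\Phi=\frac1N\sum_\al S_\al=P\,.
\end{equation}
The last equality holds because $T_\al$ and $T_\al^{-1}/N$ are dual bases for the
trace form.
\item \emph{Parity.} Replacing $\al$ by $-\al$ and using $PS_\al P=S_{-\al}$, we
get
\begin{equation}\label{par}
\Phi(-x,-z)=-P\,\Phi(x,z)P\,.
\end{equation}
\item \emph{Shifts.} From now on $\la=m+n\tau\in\Gamma$ and $g=Q^m\Lambda^n$.
Then
\begin{align}
\Phi(x,z+\la)&=\bfe(-nx/N)\,g_1^{-1}\Phi(x,z)\,g_1
=\bfe(-nx/N)\,g_2\,\Phi(x,z)\,g_2^{-1}\,,\label{sz}\\
\Phi(x+\la,z)&=\bfe(-nz/N)\,g_1^{-1}\Phi(x,z)\,g_2\,.\label{sx}
\end{align}
Indeed, by (\ref{qp}) the shift of $z$ multiplies the coefficient of $S_\al$ by
$\bfe(-nx/N)\chi$, where $\chi=\bfe((m\al_2-n\al_1)/N)$, and
\begin{equation}\label{chi}
g_1^{-1}S_\al g_1=g_2S_\al g_2^{-1}=\chi S_\al\,.
\end{equation}
The shift of $x$ is absorbed by a shift of the summation index, and
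$S_{\al-(m,n)}=g_1^{-1}S_\al g_2$.
\end{itemize}
Since $g$ is unitary, multiplication by $g_1$ or $g_2$ preserves the
Hilbert-Schmidt norm. We use Liouville's theorem in this form: an entire matrix
function whose norm is doubly periodic is constant.

\begin{predl}\label{psym}
The arguments of $\Phi$ can be exchanged by the rule
\begin{equation}\label{sym}
\Phi(x,z)=\Phi(z,x)P\,.
\end{equation}
\end{predl}
\begin{proof}
By analytic continuation we may assume $x\in\mathbb R\setminus\mathbb Z$. Both
sides have residue $P$ at $z=0$. By (\ref{sz}), (\ref{sx}) and $g_2P=Pg_1$, their
difference satisfies $\Delta(z+\la)=\bfe(-nx/N)g_1^{-1}\Delta(z)g_1$. Thus
$\Delta$ is entire with periodic norm, so it is constant. Taking $\la=N\tau$
gives $\Delta=\bfe(-x)\Delta$, so $\Delta=0$.
\end{proof}

\section{Proofs of the Fay identities}

\begin{predl}
The identity (\ref{fay}) holds for all $N$.
\end{predl}
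\begin{proof}
Apply (\ref{sz}) and then (\ref{sx}). Using the first form of (\ref{sz}) for the
first line and the second form for the second line, we find
\begin{align*}
\Phi(x-\la,z+\la)&=\bfe\bigl(n(z-x+\la)/N\bigr)\;\Phi(x,z)\,g_2^{-1}g_1\,,\\
\Phi(x+\la,z+\la)&=\bfe\bigl(-n(z+x+\la)/N\bigr)\;g_1^{-1}g_2\,\Phi(x,z)\,.
\end{align*}
One matrix multiplier stands on the right, and its inverse stands on the left. So
they cancel in the product
\begin{equation}
G(t)=\Phi(x-t,z+t)\,\Phi(t-y,w+t)\,,
\end{equation}
and $G(t+\la)=\bfe(n\de)G(t)$. By (\ref{qp}), the function $\phi(t,\de)G(t)$ is
elliptic in $t$. For generic parameters it has five simple poles modulo $\Gamma$.
Its residues are given by (\ref{res}):
\[
\begin{array}{ll}
t=0:& G(0)\,,\\[3pt]
t=y:& \phi(y,\de)\,\Phi(x-y,z+y)\,,\\[3pt]
t=x:& -\phi(x,\de)\,\Phi(x-y,w+x)\,,\\[3pt]
t=-w:& \phi(-w,\de)\,\Phi(w+x,z-w)P=\phi(-w,\de)\,\Phi(z-w,w+x)\,,\\[3pt]
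t=-z:& \phi(-z,\de)\,P\,\Phi(-z-y,w-z)=-\phi(-z,\de)\,\Phi(z-w,z+y)\,.
\end{array}
\]
We used (\ref{sym}) in the last two lines and (\ref{par}) in the last one. The
five residues add up to zero. By (\ref{par}), the left side of (\ref{fay}) is
$-N^2G(0)$. Its right side is $N^2$ times the sum of the other four residues.
\end{proof}

\begin{predl}
The identities (\ref{deg1}) and (\ref{deg2}) hold for all $N$.
\end{predl}
\begin{proof}
Let $y\to x$ in (\ref{fay}). The second line of the right side is regular. By
(\ref{cl}), the first line is
\[
N^2\,\frac{\phi(y,\de)-\phi(x,\de)}{x-y}
+N\phi(x,\de)\bigl(r(z+x)-r(w+x)\bigr)+O(x-y)\,.
\]
By (\ref{der}) the fraction tends to $\phi(x,\de)(E_1(x)-E_1(x+\de))$. This
proves (\ref{deg1}).

If instead $w\to z$, the first line is regular and the second is
\[
N^2\,\frac{\phi(-w,\de)-\phi(-z,\de)}{z-w}
+N\phi(-z,\de)\bigl(r(z+x)-r(z+y)\bigr)+O(z-w)\,.
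\]
This fraction tends to $\phi(-z,\de)(E_1(z)-E_1(z-\de))$, which proves
(\ref{deg2}).
\end{proof}

\section{The Lax equation for Painlev\'e VI}

Let $x=N\hbar\notin\Gamma$, and define
\begin{equation}\label{K}
K(u)=\sum_{a=0}^3\nu_ac_a\,\Phi(x,u+N\Om_a)P\,,\qquad W(u)=K(u)K(-u)\,.
\end{equation}
A prime denotes the derivative with respect to the argument. The two forms of
(\ref{sz}) give
\[
K(u+\la)=\bfe(-n\hbar)\,g_1^{-1}K(u)\,g_2\,,\qquad
K(-u-\la)=\bfe(n\hbar)\,g_2^{-1}K(-u)\,g_1\,.
\]
Therefore
\begin{equation}\label{Wper}
W(u+\la)=g_1^{-1}W(u)\,g_1\,.
\end{equation}
For $\la=2N\Om_a$ we have $g=1$ and $\bfe(n\hbar)=c_a^2$, so that
\begin{equation}\label{half}
\Phi(x,z+2N\Om_a)=c_a^{-2}\,\Phi(x,z)\,,\qquad K(u+2N\Om_a)=c_a^{-2}K(u)\,.
\end{equation}

\begin{predl}\label{pred}
For any $N$, equation (\ref{lax}) is equivalent to $\ddot u=W'(u)=-W'(-u)$.
\end{predl}
\begin{proof}
By (\ref{half}),
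$c_a^{-1}R_{21}^\hbar(-u-N\Om_a)=c_aPR^\hbar(-u+N\Om_a)P$. So conjugation by the
constant matrix ${\rm diag}(1,P)$ brings (\ref{LM}) to the form
\[
L=\frac{\dot u}{2}\mats100{-1}+\frac1{\sqrt{-2}}\mats0{K(u)}{K(-u)}0,\qquad
M=\frac1{\sqrt{-2}}\mats0{K'(u)}{K'(-u)}0.
\]
The heat equation $2\pi i\,\p_\tau f=\p_z\p_\hbar f$ is preserved by the
substitution $f\mapsto\bfe(pz)f(z,\hbar+p\tau+q)$ with constant $p,q$, because
both sides acquire the same term $2\pi ip\,\p_\hbar f$. The same holds with $z$
and $\hbar$ exchanged. Each term of $K$ is a constant matrix times a function
obtained from $\phi$ by these two substitutions. Hence
$2\pi i\,\p_\tau K=\p_\hbar K'$.

Thus $\frac1{2\pi i}\p_\hbar M$ cancels the part of $\dot L$ that comes from the
explicit dependence of $K$ on $\tau$. The remaining off-diagonal blocks of
$\dot L$ are $\pm\dot uK'(\pm u)/\sqrt{-2}$, and so are those of $[L,M]$. Since
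$W'(u)=K'(u)K(-u)-K(u)K'(-u)$, the diagonal blocks of $[L,M]$ are
$\frac12W'(u)$ and $\frac12W'(-u)$. Those of $\dot L$ are $\frac12\ddot u$ and
$-\frac12\ddot u$.
\end{proof}

\begin{predl}\label{odd}
For odd $N$,
\begin{equation}\label{Wodd}
W(u)=C-\sum_{a=0}^3\nu_a^2\,\wp(u+\Om_a)
\end{equation}
with $C$ independent of $u$. Consequently (\ref{lax}) is equivalent to the
Painlev\'e VI equation (\ref{p6}).
\end{predl}
\begin{proof}
Modulo $\Gamma$, the only possible poles of $W$ are the points $-N\Om_a$. Since
$N$ is odd, $-N\Om_a\equiv\Om_a$, so these four points are distinct. Fix $a$ and
put $k(s)=c_a^{-1}K(s-N\Om_a)$. Only the $a$-th term of (\ref{K}) is singular at
$s=0$, so by (\ref{res}) we have $k(s)=\nu_a/s+k_0+O(s)$ for some matrix $k_0$.
By (\ref{half}),
\[
W(s-N\Om_a)=k(s)k(-s)
=\Bigl(\frac{\nu_a}{s}+k_0+O(s)\Bigr)\Bigl(-\frac{\nu_a}{s}+k_0+O(s)\Bigr)
=-\frac{\nu_a^2}{s^2}+O(1)\,.
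\]
So $W(u)+\sum_a\nu_a^2\wp(u+\Om_a)$ is regular at the four points. By
(\ref{Wper}) it is entire with periodic norm, hence constant. The right side of
(\ref{Wodd}) is even in $u$, and Proposition \ref{pred} gives (\ref{p6}).
\end{proof}

This completes the proofs of the main results. It remains to see what changes
when the four poles coincide.

\medskip
\noindent{\bf Even $N$.} Now $N\Om_a\in\Gamma$. The matrices $g$ attached to
these lattice points are
\[
h_0=1\,,\qquad h_1=Q^{N/2}\,,\qquad h_2=Q^{N/2}\Lambda^{N/2}\,,\qquad
h_3=\Lambda^{N/2}\,.
\]
Put $J_a=h_a^{-1}\otimes h_a$. Each $h_a$ has square $\pm1$ and commutes up to
sign with every $T_\al$. Hence the $J_a$ are four of the linearly independent
matrices $S_\al$, they satisfy $J_a^2=1$, and they commute with every $S_\al$. In
particular they commute with each other and with $P$, $K$, $L$ and $M$. Define
\[
D_b=\sum_{a=0}^3\eta_{ab}\,\nu_aJ_a\,,\qquad
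(\eta_{ab})=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\]
The same matrix $\eta$ relates the two dual sets of constants in the scalar
identities recalled in \cite{MMZ1}.

\begin{predl}\label{even}
For even $N$, equation (\ref{lax}) is equivalent to the matrix equation
\begin{equation}\label{p6even}
\ddot v=-\frac1{16}\sum_{b=0}^3D_b^2\,\wp'(v+\Om_b)\,,\qquad v=u/2\,.
\end{equation}
On each joint eigenspace of the $J_a$, this is Painlev\'e VI for $v$ with four
free constants. On the whole space, it is equivalent to
$\ddot u=-\nu^2\wp'(u)$ with $\nu^2=\sum\nu_a^2$ if and only if
\begin{equation}\label{con}
\nu_0\nu_c+(-1)^{N/2}\nu_a\nu_b=0\quad\text{whenever}\quad\{a,b,c\}=\{1,2,3\}\,.
\end{equation}
\end{predl}
\begin{proof}
The poles of $W$ lie in $\Gamma$. By (\ref{sz}) and (\ref{res}), the residue of
$K$ at $0$ is $D_0$. It commutes with $K$, so as before
$W(s)=-D_0^2/s^2+O(1)$. By (\ref{chi}), $g_1^{-1}J_ag_1=\eta_{ab}J_a$ for
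$\la\in2\Om_b+2\Gamma$. For such $\la$, (\ref{Wper}) gives
$W(s+\la)=-D_b^2/s^2+O(1)$. Hence
\[
W(u)+\frac14\sum_{b=0}^3D_b^2\,\wp(u/2+\Om_b)
\]
is entire. For $\la\in2\Gamma$ the matrix $g_1$ commutes with all $D_b$, so the
norm of this function is $2\Gamma$-periodic, and the function is constant.
Proposition \ref{pred} now gives (\ref{p6even}). On the eigenspace where
$J_a=j_a=\pm1$, the constants are $\frac14\sum_a\eta_{ab}j_a\nu_a$. They are free
because $\eta$ is invertible.

For $\{a,b,c\}=\{1,2,3\}$ we have $h_ah_b=(-1)^{N/2}h_bh_a$, so
$J_aJ_b=(-1)^{N/2}J_c$. Therefore
\[
D_0^2=\nu^2+2\sum_{c=1}^3\bigl(\nu_0\nu_c+(-1)^{N/2}\nu_a\nu_b\bigr)J_c\,,
\]
where $a,b$ are the two nonzero indices other than $c$. If (\ref{con}) holds,
then $D_0^2$ and its conjugates $D_b^2$ all equal $\nu^2$. In this case
$W+\nu^2\wp$ is entire with periodic norm, so $W'=-\nu^2\wp'$. If (\ref{con})
fails, then $W'(u)=2D_0^2/u^3+O(1)$ is not scalar for small $u\ne0$. No solution
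of $\ddot u=-\nu^2\wp'(u)$ passing through such a value of $u$ can satisfy
(\ref{lax}).
\end{proof}

For example, the one-constant statement of \cite{LOZ15} holds when only one
$\nu_a$ is nonzero, and it fails for $(\nu_0,\nu_1,\nu_2,\nu_3)=(1,1,0,0)$.

\end{document}
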